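# A short proof of the factorisation theorem for generalised power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the L'Innocente–Mantova factorisation theorem for $K((\mathbb R^{\le0}))$. We adjoin series one at a time, in order of increasing order type, and observe that each new series is transcendental over the earlier ones. So the ring is a polynomial ring over the series of finite support, and Gauss's lemma applies. We also prove the two substantial results that the original proof quotes: Berarducci's multiplicativity theorem and Ritt's factorisation theorem.

## 1. Introduction

Let $K$ be a field of characteristic $0$. Let $A=K((\mathbb R^{\le0}))$ be the ring of series $b=\sum_{x\le0}b_xt^x$ with well-ordered support, and let $P$ be the subring of series with finite support. Looking at least exponents shows that $A$ is a domain with unit group $K^\times$.

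Write $\operatorname{ot}(b)$ for the order type of the support of $b$. For an ordinal $\delta=\omega^{\gamma_1}+\dots+\omega^{\gamma_s}$ with $\gamma_1\ge\dots\ge\gamma_s$, put $|\delta|=s$. A *line* is a one-dimensional $\mathbb Q$-subspace of $\mathbb R$.

**Theorem 1.** *Every non-zero $b\in A$ can be written as $b=\kappa t^rc_1\cdots c_n$, where $\kappa\in K^\times$, $r\le0$, and each $c_i$ is of one of the following types:*

1. *$c_i$ is irreducible, and its support is finite and spans a $\mathbb Q$-space of dimension at least $2$;*
2. *the support of $c_i$ is finite, contains $0$, and spans a line;*
3. *$c_i$ is irreducible and has infinite support.*

*The factors of type 2 can be chosen to have distinct lines. Then $r$ is unique, and all the $c_i$ are unique up to order and multiplication by constants.*

*If the Cantor normal form of $\operatorname{ot}(b)$ is $\omega^\delta k+(\text{lower terms})$, then at most $|\delta|$ factors have type 3, and*
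$$n\le|\delta|+(k-1)+R(k),$$
*where $R(1)=0$ and $R(k)=k^3+k2^kR(k-1)$.*

This contains [LM24, Theorem A], with two slips in the printed statement corrected. The constant $\kappa$ is needed when $b$ is a monomial. The independence condition belongs to type 2, as in [LM24, Proposition 2.6.3].

We use the axiom of choice and take $K$ to be a set. Proper classes, which [LM24] allows, are treated in §6.

### Previous work

Ritt [Ri] proved the factorisation theorem for finite supports; see also [EP]. Berarducci [Be, Theorem 9.7] proved that his ordinal-valued order value is multiplicative, and used this to find irreducible series. Pitteloud [Pi] proved that some of them are prime. Further irreducibles are constructed in [LM17, FLLM].

The only published proof of the factorisation theorem that I know is that of L'Innocente and Mantova [LM24, §§3–6]. From Berarducci's theorem they derive a degree valuation. They then construct its graded ring, decompose that ring as a tensor product, and prove a relative algebraic closedness statement. This gives maximal finite-support divisors and their multiplicativity in the graded ring, which they lift to $A$ by further inductions. Finally they apply Ritt's theorem. Their argument proves uniqueness for types 1 and 2, and bounds the number of factors of type 3.

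### What is new

The main contribution is a direct proof of the following statement, using only one lemma on truncations.

**Theorem 2.** *$A$ is a polynomial ring over $P$.*

This proof (§§2–3) replaces the construction just described. It needs no Berarducci theorem, graded ring or ordinal arithmetic. If one quotes Ritt's theorem, as [LM24] does, these two sections already give existence and uniqueness in Theorem 1. That includes uniqueness for type 3, which [LM24] leaves open.

The remaining work is counting. Section 4 bounds the number of factors of type 3, through a short proof of Berarducci's theorem. Section 5 proves the finiteness statement behind Ritt's theorem, with a bound depending only on the number of terms. This is what lets us bound the total number $n$.

I claim no priority for the statement of Theorem 2. I recall a Lean proof of Conway's refinement conjecture announced by Abramov [Ab], which I have not been able to consult. As I recall it, it obtains polynomiality through the graded ring, building on [Be] and [LM24]. Nothing from it is used here.

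## 2. Truncations

For $b\ne0$, let $\sup b$ be the supremum of its support. Call $b$ *normalised* if $\sup b=0$. Every non-zero series is uniquely $t^r$ times a normalised series, which has the same order type. The series that are not normalised, including $0$, form an ideal $J$. Elements of $A/J$ are called *germs*.

Following [Be], for $x\in\mathbb R$ put
$$b^{|x}=\sum_{y\le x}b_yt^{y-x}\in A,\qquad [b]_x=b^{|x}+J,\qquad [b]=[b]_0 .$$
Two facts are immediate.

* If $x<\sup b$, then $\operatorname{ot}(b^{|x})<\operatorname{ot}(b)$.
* $[b]_x=0$ if and only if $b$ has no support in some interval $(x-\varepsilon,x]$.

"For small $x$" will mean "for all $x<0$ sufficiently close to $0$". For example, if $b\in J$ then $[b]_x=0$ for small $x$.

Part (a) of the next lemma is a form of a standard fact about truncation [MR, vdD]. Part (b) is Berarducci's convolution formula [Be, Lemma 7.5].

**Lemma 3.** *Let $b,c\in A$ and $z\in\mathbb R$.*

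*(a) $(bc)^{|z}$ is a $P$-linear combination of products $b^{|x}c^{|y}$.*

*(b) $[bc]_z=\sum_{x+y=z}[b]_x[c]_y$, with only finitely many non-zero terms.*

*Proof.* We use induction on $\operatorname{ot}(b)$, the case $b=0$ being trivial. Let $s=\sup b$. Since the support of $c$ is well ordered, it misses some interval $(z-s,z-s+\varepsilon]$. Write $b=b'+b''$, with $b'$ supported in $(-\infty,s-\varepsilon]$ and $b''$ in $(s-\varepsilon,s]$. The induction hypothesis applies to $b'$.

For exponents $x$ of $b''$ and $y$ of $c$, we have $x+y\le z$ if and only if $y\le z-s$. Hence
$$(b''c)^{|z}=(b'')^{|s}\,c^{|z-s}=\bigl(b^{|s}-t^{-\varepsilon}b^{|s-\varepsilon}\bigr)c^{|z-s}.$$
This proves (a), because each $(b')^{|x}$ is a $P$-multiple of $b^{|\min(x,s-\varepsilon)}$.

Modulo $J$, the first equality is (b) for the pair $b'',c$. Indeed, $[b'']_x=0$ unless $s-\varepsilon<x\le s$, and $[c]_{z-x}=0$ if $s-\varepsilon<x<s$. Adding (b) for the pair $b',c$ finishes the proof. ∎

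Iterating (b), for $x<0$ we obtain
$$[ab^m]_x=\sum_{\substack{x_0+\dots+x_m=x\\ x\le x_j\le0}}[a]_{x_0}[b]_{x_1}\cdots[b]_{x_m}.\tag{1}$$

## 3. The polynomial ring

The argument is modelled on the classical proof that a new antiderivative is transcendental over a differential field.

*Proof of Theorem 2.* Well-order the normalised series so that those of smaller order type come first. For normalised $b$, let $S_b$ be the ring generated by $P$ and the predecessors of $b$. Put
$$\mathcal B=\{b\text{ normalised}:b\notin S_b\}.$$
By transfinite induction, $A=P[\mathcal B]$. We must show that $\mathcal B$ is algebraically independent over $P$.

Fix $b\in\mathcal B$. Write $S=S_b$, and let $\bar S$ be its image in $A/J$. The ring $S$ contains every series of order type less than $\operatorname{ot}(b)$. In particular, $b^{|x}\in S$ for all $x<0$. Also, $S$ is closed under all the maps $a\mapsto a^{|x}$. Indeed, these maps send the generators of $S$ into $S$, and Lemma 3(a) handles products.

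**Claim.** *The germ $[b]$ is not a root of any non-zero polynomial over $\bar S$.*

Suppose otherwise. Choose a relation
$$f=a_mb^m+\dots+a_0\in J,\qquad a_i\in S,\quad a_m\notin J,$$
with $m$ least and, subject to that, $\operatorname{ot}(a_m)$ least. Clearly $m\ge1$.

For small $x$ we have $[f]_x=0$. Expand this equation using (1). A factor $[b]_{x_j}$ with $x_j=0$ equals $[b]$, and all other factors lie in $\bar S$. So we obtain another relation for $[b]$ over $\bar S$, of degree at most $m$.

Its coefficient of $[b]^m$ is the class of $a_m^{|x}\in S$, and $\operatorname{ot}(a_m^{|x})<\operatorname{ot}(a_m)$. By minimality, $[a_m]_x=0$ for small $x$. Thus $a_m$ is congruent modulo $J$ to a non-zero constant, and we may assume $a_m=1$.

Now the expansion of $[f]_x=0$ has degree at most $m-1$, and its coefficient of $[b]^{m-1}$ is $m[b]_x+[a_{m-1}]_x$. By minimality of $m$, this vanishes for small $x$. So $mb+a_{m-1}$ has no support in some interval $(-\varepsilon,0)$. Therefore
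$$mb+a_{m-1}=\text{constant}+t^{-\varepsilon}\bigl(m\,b^{|-\varepsilon}+a_{m-1}^{|-\varepsilon}\bigr)\in S.$$
Since $m\ne0$ in $K$, we get $b\in S$, a contradiction. This proves the claim.

By the claim and induction on the number of variables, the germs $[b]$ for $b\in\mathcal B$ are algebraically independent over $K$.

Finally, let $F$ be a non-zero polynomial over $P$. Write $F=t^rF_1$, where $r$ is the largest exponent occurring in its coefficients. Modulo $J$, the polynomial $F_1$ becomes a non-zero polynomial over $K$. Hence $F_1(\mathcal B)\notin J$, and $F(\mathcal B)\ne0$. ∎

The proof also shows that $A/J$ is a polynomial ring over $K$. In particular, $J$ is prime, so a product is normalised if and only if its factors are.

It is convenient to invert the monomials. Let $\Lambda=K[t^{\mathbb R}]$ be the ring of finite sums with arbitrary real exponents. Inverting the monomials in $A$ gives the polynomial ring $\Lambda[\mathcal B]$, whose units are the monomials $\kappa t^r$. Each of its non-zero elements is a unit times a normalised series. For normalised series, divisibility and irreducibility therefore mean the same in $A$ as in $\Lambda[\mathcal B]$.

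The ring $\Lambda$ is a GCD domain. Indeed, any two elements lie in $K[t^H]$ for some finitely generated subgroup $H\subset\mathbb R$. This is a Laurent polynomial ring, so they have a least common multiple there. It remains one in $\Lambda$, because $\Lambda$ is a free $K[t^H]$-module.

**Corollary 4.** *Every non-zero $b\in A$ has a factorisation $b=t^rp\,c_1\cdots c_m$, where $p\in P$ is normalised and the $c_i$ are irreducible with infinite support. Here $r=\sup b$, and $p$ and the $c_i$ are unique up to order and constants. Every irreducible element of $A$ is prime.*

*Proof.* Irreducible elements of $A$ are normalised, since $t^ra=t^{r/2}\cdot t^{r/2}a$. This forces $r=\sup b$.

By Gauss's lemma for GCD domains, $\Lambda[\mathcal B]$ is a GCD domain, so its irreducibles are prime. By the same lemma, each non-zero polynomial is the product of its content and finitely many irreducible polynomials of positive degree, uniquely up to order and units. The polynomials of positive degree are exactly the series with infinite support. Normalise all the factors. ∎

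## 4. Counting the factors of infinite support

From now on, sums of ordinals are natural (Hessenberg) sums. We compute in the group of finite formal $\mathbb Z$-linear combinations of the powers $\omega^\gamma$, ordered by the sign of the leading coefficient. The ordinals are the combinations with non-negative coefficients.

The *rank* $\rho([a])$ of a non-zero germ is the Cantor–Bendixson rank of $0$ in the closure of the support of $a$. Put $\rho(0)=-\infty$. Explicitly, by recursion on $\operatorname{ot}(a)$, for $a\notin J$,
$$\rho([a])=\text{the least ordinal }\alpha\text{ such that }\rho([a]_x)<\alpha\text{ for small }x.\tag{2}$$
The germs of rank $0$ are the non-zero constants, and multiplying by them preserves rank. We have
$$\rho(u+v)\le\max(\rho(u),\rho(v)),\qquad\rho(uv)\le\rho(u)+\rho(v).\tag{3}$$
Both inequalities follow from (2) by induction on the right-hand side, using Lemma 3(b) for the second. As usual, the first is an equality when the two ranks differ.

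Suppose that $\operatorname{ot}(b)=\omega^\delta k+(\text{lower terms})$. As in [LM24], put $\deg b=\delta$. Then
$$\max_x\rho([b]_x)=\delta,\quad\text{and the maximum is attained at exactly }k\text{ points.}\tag{4}$$
This is clear for finite support. In general, the accumulation points of the support are the suprema $x_\xi$ of its first $\xi$ elements, for limit ordinals $\xi\le\operatorname{ot}(b)$. By induction on $\xi$, the rank at $x_\xi$ is the last exponent in the Cantor normal form of $\xi$. So the maximum occurs exactly for $\xi=\omega^\delta,\dots,\omega^\delta k$.

The next result is Berarducci's theorem; his order value is $\omega^\rho$. We keep his idea of using a Leibniz rule for $u^mv$, and organise it as a single minimal-counterexample argument.

**Proposition 5.** *For non-zero germs, $\rho(uv)=\rho(u)+\rho(v)$.*

*Proof.* We prove that $\rho(u^mv)=m\rho(u)+\rho(v)$ for all $m\ge0$. Take a counterexample $u=[b]$, $v=[c]$ with
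$$(\alpha,\beta,m)=(\rho(u),\rho(v),m)$$
lexicographically least. Then $\alpha>0$ and $m>0$. Put $N=m\alpha+\beta$. Since $J$ is prime, $u^mv\ne0$, and by (3) its rank is less than $N$.

*Choice of a point.* Let $e=\omega^\gamma$ be the smallest power occurring in $N$. Then $e$ occurs in $\alpha$ or $\beta$, and no smaller power occurs in either. If $\lambda\in\{\alpha,\beta,N\}$ and $\mu<\lambda$ is an ordinal, then
$$\lambda-\mu\ge e-\eta\quad\text{for some ordinal }\eta<e.\tag{5}$$
To see this, take $\eta$ to be the sum of the terms of $\mu$ smaller than $e$.

Define the *loss* at $x$, possibly $+\infty$, by
$$\ell(x)=\min\bigl(\alpha-\rho([b]_x),\ \beta-\rho([c]_x)\bigr).$$
By (2), there is an interval $I=(-\varepsilon,0)$ on which $\ell(x)>0$ and $\rho([b^mc]_x)<\rho(u^mv)$. By (5), the sum of any two losses on $I$ exceeds $e$, because $\eta,\eta'<e$ implies $\eta+\eta'<e$.

By (5) again, choose an ordinal $\eta<e$ with $\rho(u^mv)\le N-e+\eta$. Choose $\lambda\in\{\alpha,\beta\}$ in which $e$ occurs. Then $\lambda-e+\eta$ is an ordinal smaller than $\lambda$. So (2) gives a point $x\in I$ with $\ell:=\ell(x)\le e-\eta$.

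*The Leibniz rule.* Put $u'=[b]_x$ and $v'=[c]_x$. The germ $[b^mc]_x$ has rank less than $N-\ell$. In its expansion (1), each term with at least two non-zero $x_j$ has rank less than $N-e\le N-\ell$, by (3). The remaining terms therefore satisfy
$$w:=mu'u^{m-1}v+u^mv',\qquad\rho(w)<N-\ell.\tag{6}$$

Suppose first that $\rho(v')=\beta-\ell$. By minimality of $\beta$, the germ $u^{m+1}v'$ has rank $N+\alpha-\ell$. But
$$u^{m+1}v'=uw-mu'\cdot u^mv,$$
and both terms on the right have smaller rank. This is a contradiction.

Otherwise $\rho(v')<\beta-\ell$ and $\rho(u')=\alpha-\ell$. By minimality of $\alpha$ and of $m$,
$$\rho(u'\cdot u^{m-1}v)=\rho(u')+\rho(u^{m-1}v)=N-\ell.$$
Since $\rho(u^mv')<N-\ell$ and $m\ne0$ in $K$, this contradicts (6). ∎

**Corollary 6.** *Let $b,c\in A$ be non-zero, and let $\operatorname{ot}(b)=\omega^\delta k+(\text{lower terms})$.*

*(a) $\deg(bc)=\deg b+\deg c$.*

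*(b) Every $p\in P$ dividing $b$ divides a non-zero element of $P$ with at most $k$ terms.*

*Proof.* (a) We argue as in [Be, §10] and [LM17]. By Lemma 3(b), all germs of $bc$ have rank at most $\deg b+\deg c$. Let $x$ and $y$ be the largest points at which the maxima (4) for $b$ and $c$ are attained. In the expansion of $[bc]_{x+y}$, the term $[b]_x[c]_y$ has rank $\deg b+\deg c$, and every other term has smaller rank.

(b) Choose a $K$-linear map $\psi:A/J\to K$ that kills all germs of rank less than $\delta$, but not all the $[b]_x$. For $a$ of degree at most $\delta$, put
$$\Psi(a)=\sum_x\psi([a]_x)t^x.$$
By (4), $\Psi(a)\in P$, and $\Psi(b)$ is non-zero with at most $k$ terms. The map $\Psi$ is $P$-linear, because $[t^ra]_x=[a]_{x-r}$. If $b=pa$, then $\deg a=\delta$ by (a), so $\Psi(b)=p\Psi(a)$. ∎

## 5. Counting the factors of finite support

Following Ritt, call a non-zero non-unit of $\Lambda$ *simple, with direction $L$*, if its support lies in a coset of the line $L$. The next proof uses the Wronskian method of Voloch [Vo] and Brownawell–Masser [BM].

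**Lemma 7.** *Let $0\ne f\in\Lambda$ have at most $k$ terms. If $g_1\cdots g_m$ divides $f$, where the $g_i$ are non-units without simple divisors, then $m\le R(k)$.*

*Proof.* We use induction on $k$. Monomials are units, so we may assume that $f=u_1+\dots+u_k$ has exactly $k\ge2$ terms.

*Coordinates.* Choose a $\mathbb Q$-linear map $\varphi:\mathbb R\to\mathbb Q$ that is injective on the support of $f$. Number the terms so that $\varphi$ increases on their exponents, and let $\xi$ be the exponent of $u_k/u_1$.

The supports of $f$, the $g_i$ and the cofactor lie in $\mathbb Z\frac{\xi}{e}\oplus H$, for some integer $e\ge1$ and some finitely generated subgroup $H\subset\ker\varphi$. So we may work in a ring $K[X^{\pm1},Y_1^{\pm1},\dots,Y_d^{\pm1}]$, where $X=t^{\xi/e}$. The $u_j$ have strictly increasing degrees in $X$, and $u_k/u_1$ is a constant times $X^e$.

By splitting the $g_i$ and removing monomials, we may assume that they are irreducible polynomials. Then
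$$\sum_i\deg_Xg_i\le e.\tag{7}$$

*Factors dividing a subsum.* No irreducible factor occurs $k$ times. Otherwise it would divide $(X\partial_X)^rf$ for $0\le r<k$, and hence, by Vandermonde's determinant, the unit $u_1$. By induction, at most $k2^kR(k-1)$ of the $g_i$ therefore divide some non-empty proper subsum of $f$.

Let $g$ be any other $g_i$. By (7), it suffices to prove that $\deg_Xg\ge e/k^3$.

*A function field.* Since $g$ is not simple, it involves some variable $Y=Y_l$. Let $F$ be the field generated over $K$ by the other $Y_j$, and let $E$ be the fraction field of $F[X,Y]/(g)$. In $E$ we have $\sum u_j=0$, and no non-empty proper subsum vanishes. Put $a=\deg_Xg$ and $b=\deg_Yg\ge1$.

For $z\in E^\times$, let $h(z)$ be the degree over $F$ of its divisor of poles $(z)_\infty$. Then $h(zz')\le h(z)+h(z')$, $h(X)=b$ and $h(Y)=a$. A polynomial of bidegree at most $(Ma,Mb)$ has poles bounded by $Ma(X)_\infty+Mb(Y)_\infty$. So a quotient of two such polynomials, both non-zero in $E$, has $h\le2Mab$.

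The derivation $D=XY(g_Y\partial_X-g_X\partial_Y)$ kills $g$, so it acts on $E$, where $DX\ne0$. Its field of constants $C$ is therefore algebraic over $F$, and $h$ vanishes on $C^\times$. Since
$$D(X^iY^j)=(iYg_Y-jXg_X)X^iY^j,$$
we have $D^ru_j=w_{rj}u_j$ for polynomials $w_{rj}$ of bidegree at most $(ra,rb)$.

*Wronskians.* Consider a minimal $C$-linearly dependent subfamily of the $u_j$, of size $s$, with relation $\sum\gamma_ju_j=0$. Differentiating gives
$$\sum_jw_{rj}\,\gamma_ju_j=0\qquad(0\le r\le s-2).$$
By the Wronskian criterion for linear independence, all maximal minors of this system are non-zero in $E$. They have bidegree at most $(Ma,Mb)$, where $M=\binom{s-1}{2}\le k^2/2$. By Cramer's rule, $h(u_i/u_j)\le k^2ab$ for any two members of the subfamily.

Join $i$ and $j$ if they occur together in such a subfamily. Every linear relation is a combination of minimal ones, so the sum of the $u_j$ over each connected component vanishes. Hence the graph is connected. Following a path from $1$ to $k$ gives
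$$eb=h(X^e)=h(u_k/u_1)\le k^3ab.$$
Thus $a\ge e/k^3$, as required. ∎

## 6. Proof of Theorem 1

Write $b=t^rp\,c_1\cdots c_m$ as in Corollary 4. This determines $r$, the factors of type 3, and the product $p$ of the remaining factors. By Corollary 6(a), $\delta$ is the natural sum of the $m$ non-zero ordinals $\deg c_i$. Hence $m\le|\delta|$.

It remains to factor $p$. We work in $\Lambda$, up to units. By Corollary 6(b), $p$ divides some non-zero $f$ with at most $k$ terms.

**Simple factors.** For a $\mathbb Q$-linear map $\varphi:\mathbb R\to\mathbb Q$, the width $\max\varphi-\min\varphi$ of the support is additive under multiplication. Applying this to the maps that vanish on a line $L$ shows that every non-unit divisor of a simple element with direction $L$ is again simple with direction $L$. In particular, simple elements with different directions are coprime.

A simple element with direction $L$ divides an element of $\Lambda$ if and only if it divides its restriction to each coset of $L$. Let $p_L$ be the greatest common divisor of these restrictions of $p$. It is the greatest simple divisor of $p$ with direction $L$, or a unit if there is none.

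Fix an exponent $x_0$ of $f$. If $p_L$ is not a unit, the restriction of $f$ to $x_0+L$ is not a monomial. So $L$ contains $x-x_0$ for some other exponent $x$ of $f$. There are at most $k-1$ such lines.

**Existence and the bound.** The $p_L$ are pairwise coprime, so $p=q\prod_Lp_L$, where the product is over the non-units $p_L$ and $q$ has no simple divisor. By Lemma 7, any factorisation of $q$ into non-units has at most $R(k)$ factors. A longest one consists of irreducibles.

After normalisation, these irreducibles have type 1 and the non-units $p_L$ have type 2. Since $p$ is normalised, the unit left over is a constant $\kappa$. This gives the factorisation, with $n\le|\delta|+(k-1)+R(k)$.

**Uniqueness.** In any factorisation of $p$ of the required form, $p_L$ is coprime to every factor except the one of type 2 with line $L$. So that factor equals $p_L$ up to a constant, and it is present exactly when $p_L$ is not a unit. The factors of type 1 then form a factorisation of $q$ into primes, which is unique. ∎

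**Proper classes.** Suppose the coefficient field $\mathbf K$ is a proper class. Construct an increasing chain of set subfields $(K_i)_{i<\omega_1}$ such that $K_0$ contains the coefficients of $b$, and every series over $K_i$ that is reducible over $\mathbf K$ is reducible over $K_{i+1}$. At each step one can take the field generated by $\mathbf K\cap V_\alpha$ for the least suitable $\alpha$.

Well-ordered subsets of $\mathbb R$ are countable, so every series over $K=\bigcup K_i$ is defined over some $K_i$. Irreducibles over $K$ thus stay irreducible over $\mathbf K$, which gives existence and the bounds. Any two factorisations are defined over a common set subfield, which gives uniqueness.

## 7. Gonshor's conjecture

For completeness we deduce the best-known application, [LM24, Theorem B], by the usual transfer argument [LM24, §8].

**Corollary 8.** *The omnific integer $\omega^{\sqrt2}+\omega+1$ is prime in $\mathbf{Oz}$.*

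*Proof.* Put $t=\omega^{-1}$ and $p=t^{-\sqrt2}+t^{-1}+1$. Let $\mathbf L$ be the field of surreal numbers all of whose exponents are infinitesimal or zero.

By Theorem 2, a factorisation of $p$ over any field of characteristic $0$ has factors of finite support. A non-trivial one would factor some Fermat polynomial $X^n+Y^n+1$, which is irreducible. So $p$ is prime in $\mathbf L((\mathbb R^{\le0}))$, by Corollary 4 applied to the set subfields of $\mathbf L$.

Deleting the terms with infinite exponents, and grouping the others by the standard parts of their exponents, defines a ring homomorphism $\pi:\mathbf{Oz}\to\mathbf L((\mathbb R^{\le0}))$. The deleted part is always divisible by $p$ in $\mathbf{Oz}$, because $1/p$ has real exponents. If $\pi(b)=pq$, then $q$ has the same constant coefficient as $\pi(b)$, so $q$ is an omnific integer. Hence $p\,\mathbf{Oz}$ is the preimage under $\pi$ of the prime ideal $(p)$. ∎

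## References

[Ab] D. Abramov, *conway-refinement*, Lean development, 2026 (cited from memory).

[Be] A. Berarducci, Factorization in generalized power series, *Trans. Amer. Math. Soc.* 352 (2000), 553–577.

[BM] W. D. Brownawell and D. W. Masser, Vanishing sums in function fields, *Math. Proc. Cambridge Philos. Soc.* 100 (1986), 427–434.

[vdD] L. van den Dries, Truncation in Hahn fields, in *Valuation Theory in Interaction*, European Mathematical Society, 2014.

[EP] G. R. Everest and A. J. van der Poorten, Factorisation in the ring of exponential polynomials, *Proc. Amer. Math. Soc.* 125 (1997), 1293–1298.

[FLLM] A. Fornasiero, N. Lavi, S. L'Innocente and V. Mantova, Irreducibility in generalized power series, arXiv:2405.13815.

[LM17] S. L'Innocente and V. Mantova, Factorisation of germ-like series, *J. Log. Anal.* 9:3 (2017), 1–16.

[LM24] S. L'Innocente and V. Mantova, A factorisation theory for generalised power series and omnific integers, *Adv. Math.* 442 (2024), 109513; arXiv:1710.07304.

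[MR] M.-H. Mourgues and J.-P. Ressayre, Every real closed field has an integer part, *J. Symbolic Logic* 58 (1993), 641–647.

[Pi] D. Pitteloud, Existence of prime elements in rings of generalized power series, *J. Symbolic Logic* 66 (2001), 1206–1216.

[Ri] J. F. Ritt, A factorization theory for functions $\sum_{i=1}^na_ie^{\alpha_ix}$, *Trans. Amer. Math. Soc.* 29 (1927), 584–596.

[Vo] J. F. Voloch, Diagonal equations over function fields, *Bol. Soc. Brasil. Mat.* 16 (1985), 29–39.
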